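# THE DEVIL'S STAIRCASE IN THE SINE-GORDON MODEL WITH TWO UMKLAPP TERMS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study rigorously the ground states of the Landau free energy with Umklapp terms of the third and fourth order, of strengths $B$ and $C$. Numerical work had suggested a staircase with finitely many steps. We prove that for every $B\ne0$ and all but countably many $C$, every commensurate phase between the two principal ones occupies a step of positive width. The same holds at and near $B=C=0.02$, a point used in the numerical work. The staircase is complete at and near $B=0.06$, $C=0.045$, and also for any $B\neq0$ when $|C|$ is large. In these two regimes the number of steps wider than $\epsilon$ is of order $\log^2(1/\epsilon)$. The explicit results rest on exact bounds for the local wave number of a ground state.

---

The sine-Gordon description of uniaxial incommensurate-commensurate transitions becomes nonintegrable when a second Umklapp term is kept. Bjeliš and Latković [1,2] treated the terms of the third and fourth order numerically. They concluded that periodic configurations fill the phase diagram, and that the wave number jumps through finitely many values (a harmless staircase). In this Letter we prove the first conclusion, up to a set of dimension zero, in two regimes, and we replace the second by a devil's staircase.

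The general theory of minimal configurations [3–6] already excludes jumps of the wave number. It also shows that steps are open for generic models, but it does not decide this for a given one. In analytic families of twist maps a given step is closed either always or on a discrete set of parameters [7]. Aubry proved completeness for strongly pinned discrete chains (see [3,8]). Shi and Xue [8] recently derived completeness, with an exceptional set of Hausdorff dimension zero, from the *hypothesis* of uniform hyperbolicity; see also [9]. The mechanical counterpart of the present model is the two-wave Hamiltonian [10], to which the conjugate-point test for the absence of invariant tori has been applied numerically [11]. To our knowledge, neither the openness of all steps nor hyperbolicity has been proved for this model. We establish both, including at comparable couplings where there is no small parameter.

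The free energy is

$$F=\int dx\Big[\tfrac12\Big(\frac{d\phi}{dx}\Big)^2+B\cos\big(3\phi+3(\tfrac\pi6-\delta_4)x\big)+C\cos(4\phi-4\delta_4x)\Big].\tag1$$

Shifts of $x$ and $\phi$ change the signs of $B$ and $C$ independently, so we may take both positive. Put $t=\pi x/6$, $b=\delta_4x-\phi$, $a=t-b$, $\beta=36B/\pi^2$ and $\gamma=36C/\pi^2$. Up to a factor and a constant, the integrand becomes $\mathcal L-(6\delta_4/\pi)\dot b$, where

$$\mathcal L=\tfrac12\dot b^2+U(a)+W(b),\qquad U=\beta(1+\cos3a),\quad W=\gamma(1+\cos4b).\tag2$$

The Euler-Lagrange equation and the operator of the second variation are

$$\ddot b=-\ddot a=W'(b)-U'(a),\qquad J=-\frac{d^2}{dt^2}+Q,\quad Q=U''+W''.\tag3$$

Differentiation gives $J\dot a=W''$ and $J\dot b=U''$. The symmetries are $a\to a+2\pi/3$, $b\to b+\pi/2$ and the inversion $(a,b)\to(-a,-b)$.

A periodic configuration of class $m=(k,l)$, with $k,l$ coprime, advances $a$ by $2\pi k/3$ and $b$ by $\pi l/2$ in one period. Its period in $x$, its period in $t$ and its mean slope are

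$$P=4k+3l,\qquad L_m=\pi P/6,\qquad r=\langle\dot b\rangle=3l/P.\tag4$$

The fundamental wave number of Ref. [1] is $q_0=\delta_4-\pi r/6$. The principal phases are $r=0$ and $r=1$.

A *minimizer* minimizes the action $\int\mathcal L\,dt$ on every bounded interval with fixed ends. We use the following known facts [4–6].

- Limits of minimizers are minimizers, and so are the leaves of any foliation of the plane by solutions. Minimizers have nonnegative second variation and no conjugate points.
- The least action $N(m)$ per period in the class $m$ is attained exactly by the periodic minimizers. Allowing multiple periods does not lower it. Distinct periodic minimizers of one class never meet.
- The least mean action $e(r)$ at slope $r$ is strictly convex, and $e=N(m)/L_m$ at rational $r$. It is differentiable at a rational $r$ if and only if the periodic minimizers of that slope foliate the plane.

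Below, periodic minimizers always have $0<r<1$. Comparing one with its translates gives

$$b(t+2\pi/3)>b(t),\qquad a(t+\pi/2)>a(t).\tag5$$

The quantity $H=\dot b^2/2-U-W$ obeys $|\dot H|\le3\beta$. By (5), $|\dot b|$ cannot exceed 1 throughout a time $2\pi/3$. Hence $H\le\frac12+2\pi\beta$.

In the ground state, $6\delta_4/\pi$ is a subgradient of $e$ at $r$. Thus $r(\delta_4)$ is continuous and nondecreasing, and the step $(k,l)$ has the width

$$\Delta_{kl}=\tfrac\pi6\,[e'(r+)-e'(r-)].\tag6$$

Our results concern all coprime $k,l\ge1$. The letter $c$ denotes positive constants that may depend on $B$ and $C$ but not on the class.

**(I)** *For every $B\ne0$ and every $(k,l)$, the width $\Delta_{kl}$ vanishes for at most finitely many $C$. Hence all steps are open for all but countably many $C$.*

**(II)** *In a neighborhood of $B=C=0.02$ all steps are open, and*

$$\Delta_{kl}\ge cP\exp\big(-P\sqrt{9|B|+16|C|}\,\big).\tag7$$

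**(III)** *Let $(B,C)$ lie in a suitable neighborhood of $(0.06,0.045)$, or let $B\ne0$ and $|C|\ge C_0(B)$. Then (7) holds and the staircase is complete. More precisely, the steps with $P\le n$ cover the range of $\delta_4$ between the principal phases, except for $O(n^2)$ intervals of total length $O(e^{-cn})$.*

There are of order $n^2$ classes with $P\le n$. So (III) gives the count $\log^2(1/\epsilon)$ of the abstract, and it shows that the unlocked set has box dimension zero.

We first reduce (II) and (III) to two properties, required of all periodic minimizers with the same constants $\rho,\kappa>0$:

$$|b(0)|\ge\rho,\tag8$$

$$\int(\dot\xi^2+Q\xi^2)\,dt\ge\kappa\int\xi^2dt\quad\text{for compactly supported }\xi.\tag9$$

The first says that the maximum of the potential is avoided. The second is a phonon gap, the variational form of uniform hyperbolicity [12].

Let $s(m,m')$ be the slope of the chord of $e$ between two classes, and let $D=\pi^2/3$ be the area of the unit cell. The mean slopes of Farey neighbors differ by $D/L_mL_{m'}$. If $m_-$ and $m_+$ are a lower and an upper neighbor of $m$, with $m_-+m_+=jm$, it follows that

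$$N(m_-)+N(m_+)-jN(m)=\frac D{L_m}\,[s(m,m_+)-s(m_-,m)].\tag{10}$$

*Property (8) implies (7).* Minimizers $b_\pm$ of the classes $m_\pm$ cross the row of potential maxima $\mathbb Zm$ in opposite directions. After translations by multiples of $m$, both cross it between $t=0$ and $t=L_m$. By (8), $z=b_+-b_-$ then passes from $z\le-2\rho$ to $z\ge2\rho$ on this interval.

We have $|\ddot z|\le M|z|$ with $M=9\beta+16\gamma$. At a zero of $z$, therefore, $\theta=|\dot z|\ge ce^{-\sqrt ML_m/2}$. Join one period of $b_-$ to one period of $b_+$ at this point. The result is a periodic curve of class $jm$ with a corner, and rounding the corner gains at least $c\theta^2$. So the left side of (10) is at least $ce^{-\sqrt ML_m}$. Letting both neighbors tend to $m$ in slope gives (7).

*Property (9) implies the covering in (III).* This step is a variant of the exponential flatness estimates of Refs. [8,9]. Take $j=1$ and a minimizer $b$ of class $m$, and put $z(t)=b(t+L_{m_-})-\pi l_-/2-b(t)$. This function is positive and uniformly Lipschitz, and its integral over a period is $D$. Cut one period of $b$ into arcs of durations $L_{m_-}$ and $L_{m_+}$, starting at the minimum of $z$, and close each arc. This shows that the left side of (10) is $O(\min z)$.

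Now $\ddot z=\bar Qz$ with $\bar Q=Q+O(z)$. The set where $z$ exceeds a fixed small number is covered by a bounded number of unit intervals per period. For large $L_m$ there is thus an interval $|t-t_0|\le T$, with $cL_m\le T\le L_m/2$, on which $|\bar Q-Q|\le\kappa/2$. On it apply (9) to $\xi=\zeta z$, where $\zeta=e^{\lambda(T-|t-t_0|)}-1$ and $\lambda^2=\kappa/8$:

$$\frac\kappa2\int\zeta^2z^2\le\int\dot\zeta^2z^2\le\frac\kappa4\int(\zeta^2+1)z^2 .$$

Hence $\min z$ is $O(e^{-cL_m})$, and by (10) so is $s(m,m_+)-s(m_-,m)$. The slope $s(m_-,m_+)$ lies between these two slopes. Summing over the successive mediants towards each end gives

$$e'(r_+-)-e'(r_-+)=O(e^{-c(P_-+P_+)}).$$

Consecutive classes with $P\le n$ are Farey neighbors with $P_-+P_+>n$, so the covering follows.

We come to the main tool. Let $u=\sqrt{2U(a)}$ and $v=\sqrt{2W(b)}$ be the separatrix speeds of the two simple sine-Gordon problems. Their maxima $(\bar u,\bar v)=(2\sqrt\beta,2\sqrt\gamma)$ are approximately $(0.5402,0.5402)$ and $(0.9356,0.8103)$ at our two explicit points. *Near these points every periodic minimizer satisfies, at all times,*

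$$\dot a\le\sqrt{(1-v)^2+u^2},\qquad \dot b\le\sqrt{(1-u)^2+v^2}.\tag{11}$$

Call the maxima of $W$ ridges and its minima valleys. While $b$ lies between a ridge and the next valley above it, (3) gives the identity

$$\frac d{dt}\big[\dot a^2-u^2-(1-v)^2\big]=2\Big|\frac{dv}{db}\Big|\,(v-\dot b).\tag{12}$$

If the first bound fails, then $\dot b<v$, so by (12) it goes on failing. Since $v$ vanishes linearly at the valley, $b$ cannot reach the valley without first falling below the ridge. But $b\to+\infty$. The bound therefore holds in this region from the last contact with the ridge onward. By inversion, it holds on the other side of the ridge up to the first contact. It remains to show that these two contacts coincide.

Suppose they do not. At both of them $\dot a\le A_0=[(1-\bar v)^2+\bar u^2]^{1/2}<0.955$, so both are upward crossings. By (5), the first excursion above the ridge and the last excursion below it occupy disjoint sets of times modulo $2\pi/3$. After an inversion, the first one, $(t_0,t_1)$, lasts at most $\pi/3$.

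Let $z$ be the height above the ridge, $\omega=4\sqrt\gamma$ and $A=(\dot a^2+\bar u^2-u^2)^{1/2}$. Where $\dot a>0$ we have $\dot A\le|W'|\le\min(4\gamma,\omega^2z)$. Also $A\le\bar u$ where $\dot a=0$, and $A(t_0)\le A_0$ if $\dot a(t_0)\ge0$.

Put $t_*=\max(t_0,t_1-\pi/2\omega)$, so that $t_*-t_0<0.08$. If $\dot a\geq0$ on $[t_0,t_*]$, then $z\le0.08$ there and $A(t_*)\le A_0+(0.08\omega)^2<0.99$. Otherwise either $\dot a(t_*)\le0$ or $A(t_*)\le\bar u+0.32\gamma<0.99$. In every case

$$\dot a\le A_*(t)=0.99+\omega^2\int_{t_*}^tz\qquad\text{on }[t_*,t_1].$$

The function $\omega^{-1}(1-A_*)\sin\omega(t_1-t)+z\cos\omega(t_1-t)$ has derivative $(A_*-\dot a)\cos\omega(t_1-t)\ge0$. It is positive at $t_*$ and zero at $t_1$, a contradiction.

The second bound follows on exchanging $a$ and $b$. The excursion then lasts at most $\pi/4$, and $\omega=3\sqrt\beta<2$, so $t_*=t_0$. This proves (11).

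At either explicit point, call a limit of periodic minimizers whose couplings tend to that point a *limit configuration*. It is a minimizer and obeys (11).

We can now prove (II). If (8) failed arbitrarily close to $B=C=0.02$, some limit configuration would pass through $a=b=0$. It would be odd, by uniqueness for (3).

For $0<t\le0.95$ it satisfies $a,b<0.71t$. Indeed, at $t=0$, or at a first contact with either line, the cosine in the faster variable's separatrix speed is at most the cosine $y$ in the slower one's, and $y\ge\cos0.551$. By (11), the square of the faster speed is at most

$$(1-\bar uy)^2+\bar u^2y^2=\tfrac12+2(\bar uy-\tfrac12)^2<0.5033<0.71^2.$$

In this wedge $27\sin3a<64\sin4b$. For $4b\le\pi/2$ this follows from $3a\le1.84\,(4b)$, and otherwise from $4b<2.7$. Thus $Q$ increases with $b$ at fixed $t$, and

$$Q\le-\beta\,(9\cos0.87t+16\cos2.84t)\quad(|t|\le0.95),\qquad\beta=0.07295\ldots$$

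Elsewhere $Q\le25\beta$. Take $\xi=\cos1.1t$ for $|t|\le0.95$, and continue it by exponential decay at the rate $5\sqrt\beta$. Elementary integration bounds half of the second variation by

$$0.3360+0.3402-\beta\,(9\times0.6200+16\times0.2492)<-0.02,$$

where the first two terms come from the inner gradient and from the tail. This contradicts minimality and proves (II).

Next we prove (III) at $B=0.06$, $C=0.045$, where $3\beta=4\gamma$. Introduce $\sigma=(3a+4b)/2$ and $\chi=(3a-4b)/2$. By (11), $-0.288<\dot a<1.370$, so $\dot\sigma=2-\dot a/2>0$. Using $\sigma$ as the independent variable, we get

$$\chi'=\frac{7\dot a-4}{4-\dot a},\qquad\chi''=-K\mu\cos\sigma\sin\chi,\qquad\mu=\Big(1+\frac{\chi'}7\Big)^3,\tag{13}$$

with $K=343\beta/48=1.56389\ldots$ and $0.51<\mu<2.22$. Equivalently,

$$p'=-K\cos\sigma\sin\chi,\qquad \chi'=h(p)=7[(1-2p/7)^{-1/2}-1],$$

where $h'=\mu$ is convex in $p$. The symmetries are the inversion and the translations by $(\pi,\pm\pi)$.

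Since $J\dot\sigma=(3W''+4U'')/2$, the substitution $\xi=\dot\sigma\zeta$ turns the second variation into $(12/7)^3$ times

$$\int\Big(\frac{\zeta'^2}\mu+q\zeta^2\Big)d\sigma,\qquad q=-K\cos\sigma\cos\chi.\tag{14}$$

For nearby couplings $q$ acquires a uniformly small correction.

On the lines $\chi=0$ and $\sigma=0$ we have $v=\sqrt3u/2$. Both bounds (11) are then convex in $u$. Evaluating them at the endpoints gives

$$\begin{aligned}-0.453\le\chi'\le0.471&\quad\text{for }0.485\le u\le\bar u/\sqrt2,\\-0.706\le\chi'\le0.881&\quad\text{for }\bar u/\sqrt2\le u\le\bar u.\end{aligned}\tag{15}$$

Moreover $\chi'$ is convex and increasing in $\dot a$, and $-\chi'\le1.79\dot b-0.73$. Interpolating between the same endpoints, at a zero of $\chi$ with $|\sigma|\le\pi/2$ we find

$$|\chi'|\le\alpha(\sigma)=1.41\cos(\sigma/2)-0.52 .$$

Here $\alpha\le0.89$ and $|\sigma|\alpha\le0.79$. The proof now has three stages.

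*First, no limit configuration has a zero of $\chi$ in $|\sigma|\le\pi/2$.* Otherwise let $\sigma_0$ be the zero nearest to the origin. By (13), $|\chi|$ is concave in this interval wherever $0<|\chi|<\pi$. Since $\alpha$ decreases with $|\sigma|$, we get $|\chi|\le\alpha(\sigma_0)|\sigma-\sigma_0|<\pi$ throughout the interval.

Take $\zeta=\cos0.6\sigma$ there, and continue it by exponential decay at rate 1. The weight $\zeta^2\cos\sigma$ is even, and its variance is at most that of $\cos\sigma$, namely $\pi^2/4-2$. The weighted mean of $\cos\chi$ is therefore at least

$$\cos(0.79)\big[1-\tfrac12(0.89)^2(\pi^2/4-2)\big]>0.573.$$

Also

$$\int_0^\infty\zeta'^2<0.313,\qquad\int_0^{\pi/2}\zeta^2\cos\sigma>0.851,\qquad\int_{\pi/2}^\infty\zeta^2|\cos\sigma|<0.070.$$

The form (14), multiplied by $0.51/2$, is thus below $0.313-0.51K(0.573\times0.851-0.070)<0$. This contradiction proves the claim, and with it (8).

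*Second, the avoided region is large.* In a given class let $g(\sigma)$ be the lowest periodic minimizer $\chi$ with $\chi(0)\ge0$, and put $\eta=g(0)$ and $x_\pm=g(\pm\pi/2)$. Comparison with the images $-g(-\sigma)$ and $2\pi-g(-\sigma)$ gives the first two of the inequalities

$$g(\pi)+g(-\pi)\ge0,\qquad\eta\le\pi,\qquad x_\pm\le\pi/2.\tag{16}$$

For the third, note that the mean slope of $g$ lies in $(-1,1)$. So $g(\sigma\pm\pi)-\pi$ lies below $g$, which forces $g(\pm\pi)<\pi$. The image $\pi-g(\pm\pi-\sigma)$ is then positive at the origin and lies above $g$. Evaluate this at $\pm\pi/2$.

Now let $g$ be a limit of such configurations. It inherits (16). By the first stage, $0<g<2\pi$ for $|\sigma|\le\pi/2$. By (13) it has no interior maximum above $\pi$ there. Hence $g\le\pi$, and $g$ is concave, on this interval. We claim that

$$x_++x_-\ge\eta.\tag{17}$$

This is clear if either $x_\pm\ge\eta$. Suppose both are smaller than $\eta$. For $0<\tau\le\pi/2$ put

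$$G_\pm=g(\tfrac\pi2\pm\tau),\qquad S=G_++G_-,\qquad \Pi=p(\tfrac\pi2+\tau)-p(\tfrac\pi2-\tau).$$

Then $dS/d\tau$ is a bounded positive multiple of $\Pi$, and

$$\frac{d\Pi}{d\tau}=-2K\sin\tau\,\sin\frac{G_--G_+}2\,\cos\frac S2,\qquad S(0)=2x_+\le\pi,\quad\Pi(0)=0.$$

Concavity gives $G_->x_+$, and $G_+<G_-$ for small $\tau$. The first stage, translated by $(\pi,-\pi)$, gives $G_+>-\pi$. So $S$ does not increase as long as $G_+<G_-$; if $2x_+=\pi$, it is constant. But $S\le2x_+$ implies $G_+<x_+<G_-$, so this condition persists. At $\tau=\pi/2$ we obtain $\eta+g(\pi)\le2x_+$. Likewise $\eta+g(-\pi)\le2x_-$, and (16) yields (17).

Suppose that $\sin g\ge\ell(\tau)$ at both points $\sigma=\pm(\pi/2-\tau)$. Convexity of $h'$ gives $h(p+I)-h(p-I)\ge2Ih'(p)$ for $I\ge0$. Hence

$$\eta\ge2\eta-x_+-x_-=\int_0^{\pi/2}[g'(-\sigma)-g'(\sigma)]\,d\sigma\ge2K\mu(0)\int_0^{\pi/2}\ell(\tau)\,\tau\sin\tau\,d\tau.\tag{18}$$

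We use $\int_0^{\pi/2}\tau\sin\tau\,d\tau=1$ and $\int_0^{\pi/2}\tau\sin^2\tau\,d\tau>0.866$.

If $\eta\le\pi/2$, concavity and positivity give $2\eta\tau/\pi\le g\le\pi-2\eta\tau/\pi$. We may take $\ell=(2\eta/\pi)\sin\tau$, and $\mu(0)>0.726$ by (15). Then (18) gives $\eta\ge1.25\eta$, which is false.

If $\pi/2\le\eta\le2.05$, the first line of (15) applies and $\mu(0)>0.818$. By (16), (17) and concavity,

$$g(\sigma)\ge\eta-|\sigma|\qquad(|\sigma|\le\pi/2),\tag{19}$$

a bound valid for every $\eta$. While $g$ rises away from the origin, with $g\le2.18$ and $|\sigma|\le0.6$, we have $-g''\ge0.818K\cos0.6\,\sin2.18>0.865$. The initial slope is therefore exhausted before $|\sigma|=0.55$, after a rise below $0.129$. Thus $g<2.18$, and we may take

$$\ell=\min\{0.82,\ \sin(\eta-\pi/2+\tau)\}.$$

With $\mu(0)$ replaced by $0.818$, the right side of (18) is concave in $\eta$. At $\eta=\pi/2$ it exceeds $2.558\times0.82\times0.866>1.81$. At $\eta=2.05$, $\ell$ falls short of $0.82$ by less than $0.36$, and only for $\tau<0.483$. The right side then exceeds $2.558\,(0.82-0.12\times0.483^3)>2.06$. So (18) fails on the whole interval, and we conclude that $\eta>2.05$.

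*Third, along any limit configuration $\chi$ the form (14) is positive definite on each cell $n\pi\le\sigma\le(n+1)\pi$, with free ends.* Take $g$ to be a limit from the same sequence of classes. Every symmetry image of $\chi$ that is positive at $\sigma=0$ lies above $g$. Also $|\chi(\sigma+\pi)-\chi(\sigma)|\le\pi$.

Put $Y=\pi-2.05$ and $\varepsilon=\pi/2-Y$. Using the symmetries, including the inversions about $(\pm\pi/2,\pi/2)$, we may assume that the cell is $[0,\pi]$ and

$$|\chi(0)-\pi|\le Y,\qquad|\chi(\pi)|\le Y,\qquad0<\chi(\pi/2)\le\pi/2,$$

or that the same holds with $\sigma\to-\sigma$. The two cases are treated identically.

By (19), the first stage and the maximum principle for (13), $2.05-\sigma\le\chi\le\pi+Y$ on the first half of the cell. On the second half $|\chi|\le\max(\chi(\pi/2),Y)$. So $q\ge0$ on the second half, and $q\ge K\cos\sigma\cos(\sigma+Y)$ on the first. The negative part $q_-$ of $q$ is thus supported in $[\varepsilon,\pi/2]$, and

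$$\int_0^\varepsilon q\ge\tfrac K2\,\varepsilon\cos Y>\frac1{5.79},\qquad\int q_-\le\tfrac K2(\sin Y-Y\cos Y)<0.301.$$

Let $E=\int(\zeta'^2/\mu+q_+\zeta^2)$ over the cell. Let $E_1$ and $E_2$ be its parts to the left and right of a point $\sigma\in[\varepsilon,\pi/2]$. Write $\zeta(\sigma)$ as its $q$-weighted mean over $[0,\varepsilon]$ plus an integral of $\zeta'$. The Cauchy-Schwarz inequality gives

$$\zeta(\sigma)^2\le(5.79+2.22\,\sigma)E_1.\tag{20}$$

Suppose $\chi(\pi/2)\ge Y$. By (13), on the first half $\chi$ lies above the chord from $\pi/2+\varepsilon$ to $\pi/2-\varepsilon$. Hence

$$\int q_-\le K\varepsilon\int_0^{\pi/4}\tau\,(1-4\tau/\pi)\,d\tau<0.078,$$

and (20) gives $\int q_-\zeta^2\le0.73E$.

Suppose instead $\chi(\pi/2)\le Y$. Then $q\ge K\cos Y\,|\cos\sigma|$ on the second half, and $1/(K\cos Y)<1.39$. Average $\zeta$ there with the weight $|\cos\sigma|$. The kernel multiplying $\zeta'$ is 1 up to $\pi/2$ and the sine beyond, so

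$$\zeta(\sigma)^2\le\big[1.39+2.22\,(3\pi/4-\sigma)\big]E_2.\tag{21}$$

The coefficients in (20) and (21) add up to less than $12.42$. Hence $\zeta(\sigma)^2\le12.42E/4$, and $\int q_-\zeta^2\le0.94E$.

In both cases the form on the cell is at least $0.06E$. Its lowest eigenvalue depends continuously on the coefficients. By compactness, it is bounded below by a positive constant for all periodic minimizers with nearby couplings. Summing over cells gives (9), and the first case of (III) is proved.

We turn to fixed $B$ and large $C$. This is an anti-integrable limit in the sense of Ref. [13]. All estimates below are uniform in the periodic minimizer as $\omega=4\sqrt\gamma\to\infty$.

Since $H\le\frac12+2\pi\beta$, every limit of $b(t_0+y/\omega)$, modulo $\pi/2$, is a minimizer of the simple pendulum with at most the separatrix energy. Librations and rest on a ridge have conjugate points. Only rest in a valley and the solitons $db/dy=\pm\frac12\operatorname{sech}(y-y_0)$ remain. So every ridge crossing resembles a soliton. Further than $R/\omega$ from all crossings, with $R$ fixed, $b$ is close to a valley and $Q\ge\omega^2/2$.

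There are no downward crossings. By (5), one would be followed by a return to the same ridge within the time $2\pi/3$. Reflecting this excursion in the ridge changes the action by $O(\beta)$. It also creates a corner of size about $\omega$, and rounding it over a time $1/\omega$ gains action of order $\omega$. Thus all crossings are upward, and by (5) they are more than $\pi/2$ apart.

Let $t_0$ be a crossing and $a_0=a(t_0)$. For $\frac14\le|t-t_0|\le\frac34$, the maximum principle puts $b$ within $O(\omega^{-2})$ of a valley. Hence $\ddot b=O(1)$ and $\dot b=O(1/\omega)$ there. Translate the soliton by a small fixed $\tau$, interpolating in this region. The action changes by

$$\int_{a_0}^{a_0+\tau}\big[U(a+\tfrac\pi4)-U(a-\tfrac\pi4)\big]da+o(1)=\tfrac{\sqrt2}3\beta\,[\cos3(a_0+\tau)-\cos3a_0]+o(1).$$

Minimality forces $\cos3a_0\to-1$. This proves (8).

Let $\lambda$ be the lowest Neumann eigenvalue of $J$ on $|t-t_0|\le\frac12$, with positive eigenfunction $\psi$ of maximum 1. Suppose $\lambda\le\beta/\omega$ along a sequence. The maximum principle gives $\psi=O(e^{-\omega|t-t_0|/2})$. After rescaling, $\psi$ therefore tends to the ground state $\operatorname{sech}y$ of $-d^2/dy^2+1-2\operatorname{sech}^2y$. From $J\dot b=U''$ we get

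$$\lambda\int\psi\dot b\,dt=\int\psi\,U''(a)\,dt+O(e^{-\omega/4}).$$

The integral on the left tends to 1. Hence

$$\omega\lambda\to2\int_{-\pi/4}^{\pi/4}9\beta\cos3b\,db=6\sqrt2\,\beta,$$

a contradiction. So $\lambda>\beta/\omega$ for large $\omega$. These intervals are disjoint and $Q\ge\omega^2/2$ outside them, which proves (9) and completes (III).

It remains to prove (I). We adapt to flows the continuation argument of Ref. [7]. Fix $B$ and $m$, and let $Z$ be the set of real $C$ for which the periodic minimizers of class $m$ foliate the plane. This set is closed, and it is bounded by (III).

At $C_*\in Z$ the leaves have no conjugate points. By the implicit function theorem, the problem $b(0)=y$, $b(L_m)=y+\pi l/2$ has a unique solution near the leaf through $y$ for all $C$ near $C_*$. This holds uniformly in $y$, by periodicity, and the solution is analytic in $(y,C)$. Put $\Gamma(y,C)=\dot b(L_m)-\dot b(0)$.

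If $\Gamma(\cdot,C)\equiv0$, these solutions are periodic. They still form a foliation, because $\partial b/\partial y$ is a strictly positive Jacobi field at $C_*$. Hence $C\in Z$. Conversely, the leaves for $C\in Z$ converge to those for $C_*$ as $C\to C_*$, so $\Gamma(\cdot,C)\equiv0$ for all nearby $C\in Z$.

By analyticity, every accumulation point of $Z$ is an interior point. The accumulation points therefore form an open, closed and bounded subset of the line, which must be empty. So $Z$ is finite, and (I) is proved.

At the two explicit points, infinitely many of these steps lie in the physical range $0\le\delta_4\le\pi/6$. Indeed, a configuration resting in a valley gives $e(0)\le\beta$, and $\dot b^2/2+W\ge v\dot b$ gives $e(r)\ge4\sqrt\gamma\,r/\pi$. Thus $r\le\pi\beta/(4\sqrt\gamma)$ at $\delta_4=0$. Symmetrically, $1-r\le\pi\gamma/(4\sqrt\beta)$ at $\delta_4=\pi/6$. The physical range therefore contains every step with $0.22\le r\le0.78$ at $B=C=0.02$, and every step with $0.43\le r\le0.72$ at $B=0.06$, $C=0.045$. No such claim is made in the regime of large $C$.

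In conclusion, two Umklapp terms produce a devil's staircase, not a harmless one. In the regimes of (III), commensurate phases fill the phase diagram in measure, as the computations of Ref. [1] indicated. The widths there decay exponentially with the period, so a calculation of finite resolution sees only a few steps separated by apparent jumps. We have not proved completeness at $B=C=0.02$, estimated $C_0(B)$ or the sizes of the two neighborhoods, or excluded exceptional nonzero values of $C$ in (I). Some restriction in (III) is necessary, since for small $C$ a set of KAM tori of positive measure makes the staircase incomplete [8].
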